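\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\Nk}{\mathbb N_0^k}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\grX}{\mathfrak X}
\newcommand{\grS}{\mathfrak S}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grm}{\mathfrak m}
\newcommand{\grK}{\mathfrak K}
\newcommand{\grB}{\mathfrak B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbf P}

\begin{document}
\title[Thin bases of $k$-th powers]{A short proof of Pliego's refinement of Vu's theorem in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq14$ and $s\geq k(\log k+4.20032)$. Pliego, sharpening work of Vu and Wooley, showed that there is a set of $k$-th powers such that every large $n$ is a sum of $s$ of its elements in $\asymp\log n$ ways. We give a short proof of this theorem in its general form, and of the accompanying asymptotic formula. The proof needs no new theory of weighted Weyl sums and no polynomial concentration inequality.

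The same argument treats thinner sequences, for which the asymptotic formula holds for almost all $n$. Here it lowers the number of variables from $k(\log k+3.20032)$ to $\max(4k+1,\frac12k(\log k+4.20032))$.
\end{abstract}
\maketitle

\section{Introduction}
Waring's problem asks for the least number $G(k)$ such that the set $\Nk$ of $k$-th powers is an asymptotic basis of order $G(k)$. One may then ask how few of the powers are needed to form such a basis. For $\grX\subset\Nk$, let $R_s(n;\grX)$ count the ordered solutions of
$$n=x_1^k+\dots+x_s^k,\qquad x_i^k\in\grX .$$
Sets with $R_s(n;\grX)\asymp\log n$ were found by Erd\H os and Tetali \cite{ET} when $k=1$. Vu \cite{Vu} found them for every $k$, with $s$ exponentially large in $k$, and so settled a question of Nathanson \cite{Nat}. Wooley \cite{Woo03} reduced $s$ to $(1+o(1))k\log k$, and Pliego \cite{Pl} reached the number of variables in the bound of Br\"udern and Wooley \cite{BW1} for $G(k)$. Our main purpose is to give a short proof of Pliego's theorem.

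To state it, let $\mathcal A(P,R)$ be the set of integers in $[1,P]$ with no prime factor above $R$, and put
$$f(\alpha;P,R)=\sum_{x\in\mathcal A(P,R)}e(\alpha x^k).$$
An exponent $\Delta_v\geq0$ is \emph{admissible} if for each $\varepsilon>0$ there is $\eta>0$ such that $\int_0^1|f(\alpha;P,R)|^v\,d\alpha\ll P^{v-k+\Delta_v+\varepsilon}$ whenever $R\leq P^\eta$. When $k\geq4$ we fix admissible exponents $\Delta_2,\Delta_3,\dots$ for which the first of the numbers
$$\tau(k)=\max_{w\in\NN}\frac{k-2\Delta_{2w}}{4w^2},\qquad G_0(k)=\min_{v\geq2}\Big(v+\frac{\Delta_v}{\tau(k)}\Big)$$
is positive. When $k\leq3$ we put $G_0(k)=0$.

\begin{thm}\label{T1}
Let $k,s\in\NN$ satisfy $s\geq\max(\lfloor G_0(k)\rfloor+1,4k+1)$. Then there is $\grX\subset\Nk$ such that, for all large $n$ and $X$,
$$R_s(n;\grX)\asymp\log n,\qquad |\grX\cap[1,X]|\asymp(X\log X)^{1/s}.$$
\end{thm}

For even $v$ the solution of $\Delta_ve^{\Delta_v/k}=ke^{1-v/k}$ is admissible (see \cite[Theorem 2.1]{Woo93} and \cite[\S7]{BW1}), and this choice gives \cite[Theorem 1.1]{Pl}. The numerical versions come from \cite[\S\S7--8]{BW1}. In particular, one may arrange that $G_0(k)<k(\log k+4.20032)$ for every $k\geq14$.

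We deduce Theorem \ref{T1} from an asymptotic formula. Write
$$S(q,a)=\sum_{r=1}^qe(ar^k/q),\qquad \grS(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q\big(q^{-1}S(q,a)\big)^se(-an/q).$$
When $s\geq4k+1$ one has $\grS(n)\asymp1$, by \cite[Theorems 4.3 and 4.6]{Vau} (and $\grS(n)=1$ if $k=1$). Let $\psi$ and $\varphi$ be positive functions on $(0,\infty)$ which increase to infinity. We call $\psi$ \emph{regular}, with companion $\varphi$, if $\psi(x)=x^{o(1)}$ and
$$\xi_n=1-\frac{\psi(n/\varphi(n))}{\psi(n)}\longrightarrow0 .$$
This implies $\psi(2n)\sim\psi(n)$. With a constant $\upsilon=\upsilon(k,s)>0$ specified in \eqref{sigma}, put
$$\Xi(n)=\xi_n+\varphi(n)^{-\upsilon}+(\log n)^{-\upsilon}.$$

\begin{thm}\label{T2}
Let $k,s$ be as in Theorem \ref{T1}. There is $C=C(k,s)$ such that for every regular $\psi$ some $\grX\subset\Nk$ satisfies
\begin{equation}\label{size}
|\grX\cap[1,X]|\asymp(X\psi(X))^{1/s}
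\end{equation}
and, for all large $n$,
$$|R_s(n;\grX)-\grS(n)\psi(n)|\leq C\big(\Xi(n)\psi(n)+\sqrt{\psi(n)\log n}+\log n\big).$$
\end{thm}

When $\psi(n)/\log n\to\infty$ this is \cite[Theorem 1.2]{Pl}. For smaller $\psi$ we obtain an asymptotic formula outside an exceptional set, and fewer variables suffice.

\begin{thm}\label{T3}
Let $s\geq4k+1$ and $2s>G_0(k)$. There are $C,\zeta>0$, depending only on $k$ and $s$, such that for every regular $\psi$ some $\grX\subset\Nk$ satisfies \eqref{size} and has the following properties. Uniformly for $\lambda\geq1$, one has
$$|R_s(n;\grX)-\grS(n)\psi(n)|\leq C\big(\Xi(n)\psi(n)+\sqrt{\lambda\psi(n)}+\lambda\big)$$
for all but $O(Ne^{-\lambda}+N^{1-\zeta})$ integers $n\leq N$. If $\psi(n)=o(\log n)$, then also
\begin{equation}\label{upper}
R_s(n;\grX)\ll\frac{\log n}{\log(\log n/\psi(n))}
\end{equation}
for all but $O(N^{1-\zeta})$ integers $n\leq N$.
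\end{thm}

For comparison with \cite{Pl}, suppose that for large $N$ one has
\begin{equation}\label{delta}
\psi(N)\ll\log N,\qquad \max_{N\leq n\leq2N}\Xi(n)+\psi(N)^{-1/2}\leq\delta(N)<1.
\end{equation}
The choice $\lambda=\delta(N)^2\psi(N)$ gives
\begin{equation}\label{asym}
R_s(n;\grX)=\grS(n)\psi(n)+O(\delta(N)\psi(N))
\end{equation}
for all but $O(Ne^{-\delta(N)^2\psi(N)}+N^{1-\zeta})$ integers $n\in[N,2N]$. This is the conclusion reached in \cite[\S14]{Pl} for $k\geq14$ and $s\geq k(\log k+3.20032)$.

The wording of \cite[Theorem 1.3]{Pl} differs from that conclusion in two ways. First, it omits the term $N^{1-\zeta}$. This term is negligible if $\psi(N)=o(\log N)$ or $\delta(N)\to0$, and we do not claim that it can be omitted otherwise. Second, it has the error $\delta(n)\psi(n)$ on the range $[1,N]$. That form follows from Theorem \ref{T3} when $\delta(n)\psi(n)\gg\delta(N)\psi(N)$ for $\max(\sqrt N,Ne^{-\lambda})\leq n\leq N$. Neither argument gives it without some such regularity.

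Finally, we recover \cite[Theorem 1.4]{Pl}, again with the error term in the form \eqref{asym} obtained in its proof.

\begin{thm}\label{T4}
Let $k,s$ be as in Theorem \ref{T1}, let $\psi$ be regular, and assume \eqref{delta}. Fix $\kappa\geq1$. For each $N\in\NN$, let at most $N^\kappa$ sets of integers $\cM\subset[N,2N]$ be given, with $|\cM|\ll(\log N)e^{\delta(N)^2\psi(N)}$. Then there is $\grX\subset\Nk$ such that, for large $N$, the formula \eqref{asym} holds for all but at most $2\log N/(\delta(N)^2\psi(N))$ elements of each $\cM$.
\end{thm}

In particular, one can arrange that $R_s(n;\grX)\sim\grS(n)\psi(n)$ for almost all $n\in[N,N+\log N]$ as $N\to\infty$.

As in the earlier work, $\grX$ is random, and a smooth number $x$ is chosen with probability about $x^{k/s-1}\psi(x^k)^{1/s}$. Theorem \ref{T1} implies $G(k)\leq s$, so a minor arc estimate from Waring's problem has to enter. We use the published minor and major arc estimates \cite{BW1,BW2} for the unweighted sum $f$. No result of \cite{Pl} is used. The proof is shorter for three reasons.

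First, the restricted mean value theory of \cite{BW1} is rebuilt for weighted sums in \cite[\S\S2--6]{Pl}. We keep the smoothness parameter constant on each dyadic block, so that Minkowski's inequality transfers every estimate directly. H\"older's inequality then gives a geometrically decaying bound for blocks of unequal lengths. Second, the concentration inequalities of Vu and of Janson and Ruci\'nski are not needed. After discarding boundedly many representations of $n$, the rest are pairwise disjoint, and the number of disjoint representations has a Poisson upper tail. Janson's inequality gives the lower tail. Third, for Theorem \ref{T3} it is enough to count overlapping pairs of representations on average over $n$. One use of Parseval's identity does this. It replaces \cite[\S9]{Pl}, and is the source of the saving in variables.

Several of these devices have been used before. Smooth numbers defined block by block appear in \cite{Woo03}, and weighted asymptotic formulae for classical Weyl sums in \cite{Woo04}. T\'afula \cite{Taf1} has a general subbasis criterion, which for $k$-th powers requires $s\geq k^2-k+O(\sqrt k)$. He bounds equations in fewer than $s$ variables by H\"older's inequality, as we do, and in \cite[\S3]{Taf2} he inserts weights by partial summation and Minkowski's inequality. The use of disjoint representations is due to Erd\H os and Tetali \cite{ET}, and the way we compare them with all representations follows Spencer \cite{Sp}. Summing over small sets of integers to prove Theorem \ref{T4} is Pliego's idea. Recently Chow and Dietmann \cite{CD} have shown that $G(k)\ll k$ (see also \cite{Dav}). They work with a different set of variables, and we do not pursue thin bases in that range.

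Sections \ref{S2} and \ref{S3} contain the arithmetic and Section \ref{S4} the probabilistic lemmata. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S6}.

\section{Norms of weighted Weyl sums}\label{S2}
Fix $k$, $s\geq4k+1$ and $t\in\{s,2s\}$ with $t>G_0(k)$. The case $t=2s$ is needed only for Theorem \ref{T3}. Put $\theta=1/(5s)$. Let $\grM(Q,Y)$ be the set of $\alpha\in[0,1)$ such that $|q\alpha-a|\leq QY^{-k}$ for some coprime $a,q$ with $1\leq q\leq Q$, and let $\grm(Q,Y)$ be its complement. The set $\grM(Q,Y)$ has measure $O(Q^2Y^{-k})$ and is empty if $Q<1$. We write $\|\cdot\|_{u,\grB}$ for the norm in $L^u(\grB)$, omitting $\grB$ when $\grB=[0,1)$.

The first lemma collects the known facts about Weyl sums that we use.

\begin{lem}\label{input}
There are $\eta,\nu,\varrho>0$ such that, for large $U$ and $U/2\leq Y\leq U$, the sum $f_Y(\alpha)=f(\alpha;Y,U^\eta)$ satisfies
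\begin{gather}
\int_{\grm(Y^{\theta/2},Y)}|f_Y|^t\,d\alpha\ll U^{t-k-\nu},\label{in1}\\
\int_{\grM(Y^{1/2},Y)\setminus\grM(Q,Y)}|f_Y|^{4k}\,d\alpha\ll U^{3k}Q^{-\nu}\qquad(\tfrac12\leq Q\leq Y^{1/2}),\label{in2}\\
f_Y(a/q)=\varrho\,q^{-1}S(q,a)Y+O(qU/\log U)\qquad(q\leq\log U).\label{in3}
\end{gather}
\end{lem}

\begin{proof}
Suppose first that $k\geq4$. Since $t>G_0(k)$, the number $\Delta^*=\Delta_v-(t-v)\tau(k)$ is negative for some $v$ with $2\leq v\leq t$. In this situation \cite[Theorem 5.3]{BW1} gives
$$\int_{\grm(Q,Y)}|f(\alpha;Y,R)|^t\,d\alpha\ll Y^{t-k+\varepsilon}Q^{-2|\Delta^*|/k}\qquad(Y^{\theta/2}\leq Q\leq Y^{k/2})$$
for $2\leq R\leq Y^{2\eta}$, if $\eta$ is small in terms of $\varepsilon$. Taking $\varepsilon$ small gives \eqref{in1}. For $u>2\lfloor k/2\rfloor+4$, small $\eta,\nu$ and the same range of $R$, \cite[Corollary 1.4]{BW2} states that
\begin{equation}\label{shell}
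\int_{\grM(Q,Y)\setminus\grM(Q/2,Y)}|f(\alpha;Y,R)|^u\,d\alpha\ll Y^{u-k}Q^{-\nu}\qquad(1\leq Q\leq Y^{1/2}).
\end{equation}
Dyadic summation with $u=4k$ gives \eqref{in2}.

The formula \eqref{in3} is essentially \cite[Lemma 5.4]{Vau89}, and we recall the reason. There are $O(U/\log U)$ integers $d\leq Y$ with no prime factor up to $U^\eta$. Each is coprime to $q$, so that
$$\sum_{y\leq Y/d}e(a(dy)^k/q)=q^{-1}S(q,a)\lfloor Y/d\rfloor+O(q).$$
Inclusion--exclusion over these $d$ gives $f_Y(a/q)=q^{-1}S(q,a)f_Y(0)+O(qU/\log U)$. Finally $f_Y(0)=\varrho Y+O(U/\log U)$, where $\varrho$ is the value of Dickman's function at $1/\eta$. For the two counting estimates see \cite[Chapters III.5 and III.6]{Ten}.

If $k\leq3$ we take $\eta=\varrho=1$, so that $f_Y$ is a classical Weyl sum. Then \eqref{in3} is immediate, and \eqref{in1} follows from Weyl's inequality and Hua's lemma because $t>2^k$. On the set in \eqref{shell} one has $f_Y\ll YQ^{-1/k}$, by \cite[Lemma 2.8, Theorems 4.1 and 4.2]{Vau}, or by summing a geometric progression if $k=1$. Hence \eqref{shell} holds with $u=4k$, and \eqref{in2} follows as before.
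\end{proof}

From now on $P$, $P_i$ and $U$ denote powers of two. For $U/2<x\leq U$ put
$$w(x)=\frac{k\,x^{k/s-1}}{\varrho\,\Gamma(1/s)}\quad\text{if }x\in\mathcal A(U,U^\eta),\qquad w(x)=0\quad\text{otherwise},$$
and write
$$g_U(\alpha)=\sum_{U/2<x\leq U}w(x)e(\alpha x^k).$$
Trivially $g_U\ll U^{k/s}$. We abbreviate $\grM(P^\theta,P)$ and $\grm(P^\theta,P)$ to $\grM_P$ and $\grm_P$, and set
\begin{equation}\label{sigma}
\sigma=\min(\nu/t,1/t^2),\qquad\zeta=\sigma/k,\qquad\upsilon=\zeta/7 .
\end{equation}

\begin{lem}\label{norms}
Let $U\leq P$. If $U\geq P^{1/2}$ and $u\geq4k$, then
\begin{equation}\label{n1}
\|g_U\|_{u,\grM_P}\ll U^{k/s-k/u}.
\end{equation}
If $U\geq P/(2s)$ and $1\leq Q\leq P^\theta$, then
\begin{equation}\label{n2}
\|g_U\|_{s,\grM_P\setminus\grM(Q,P)}\ll Q^{-\sigma},\qquad\|g_U\|_{t,\grm_P}\ll P^{k/s-k/t-\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{n3}
\|g_P\|_t\ll P^{k/s-k/t},\qquad\|g_P\|_{t-1}\ll P^{k/s-k/t-\sigma}.
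\end{equation}
\end{lem}

\begin{proof}
We may assume that $P$ is large. By partial summation and Minkowski's inequality, for $u\geq1$ and any measurable $\grB$,
$$\|g_U\|_{u,\grB}\ll U^{k/s-1}\sup_{U/2\leq Y\leq U}\|f_Y\|_{u,\grB}.$$
If $U\geq P^{1/2}$ then $\grM_P\subset\grM(Y^{1/2},Y)$, so \eqref{n1} follows from $|f_Y|\leq U$ and \eqref{in2} with $Q=1/2$. If $U\geq P/(2s)$ then also
$$\grM\big(\max(\tfrac12,(4s)^{-k}Q),Y\big)\subset\grM(Q,P),\qquad\grM(Y^{\theta/2},Y)\subset\grM_P,$$
so \eqref{n2} follows from \eqref{in2} and \eqref{in1}. For \eqref{n3}, use \eqref{n1} with $u=t$ and $u=t-1$ on $\grM_P$. On $\grm_P$ use \eqref{n2}, noting that the $L^{t-1}$ norm is at most the $L^t$ norm.
\end{proof}

For $\mathbf a\in\{1,\dots,s\}^l$ and $m\in\NN$ define
$$r_{\mathbf a}(m)=\sum_{a_1x_1^k+\dots+a_lx_l^k=m}w(x_1)\cdots w(x_l),$$
and write $r_l(m)$ when every $a_i$ is $1$.

\begin{lem}\label{fewer}
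If $t=s$ and $1\leq l\leq s-1$, then $r_{\mathbf a}(m)\ll m^{-\zeta}$.
\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{n3}, the solutions with $P_i/2<x_i\leq P_i$ contribute
$$\int_0^1e(-\alpha m)\prod_{i=1}^lg_{P_i}(a_i\alpha)\,d\alpha\leq\prod_{i=1}^l\|g_{P_i}\|_{s-1}\ll(P_1\cdots P_l)^{-\sigma}.$$
There are no such solutions unless $P_i^k\geq m/s^2$ for some $i$. Now sum the geometric series.
\end{proof}

\section{The weighted representation function}\label{S3}
Let $n$ be large, let $P$ be the least power of two with $P^k\geq n$, and put $L=\log P$. A \emph{box} is a tuple $\bP=(P_1,\dots,P_s)$ with $P/(2s)\leq\max P_i\leq P$. There are $O(L^s)$ boxes, and each solution of $x_1^k+\dots+x_s^k=n$ in natural numbers satisfies $P_i/2<x_i\leq P_i$ for exactly one of them. The solutions in $\bP$ have total weight $I_{\bP}(n;[0,1))$, where
$$I_{\bP}(n;\grB)=\int_{\grB}g_{P_1}(\alpha)\cdots g_{P_s}(\alpha)e(-\alpha n)\,d\alpha .$$
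Given $Z\geq1$, call a box \emph{balanced} if $\min P_i\geq P/Z$, and let $r_s(n;Z)$ be the contribution of the balanced boxes to $r_s(n)$. We collect the minor arcs in
$$\cE(n)=\sum_{\bP}|I_{\bP}(n;\grm_P)|.$$

\begin{prop}\label{formula}
For $1\leq Z\leq L$, both $r_s(n)$ and $r_s(n;Z)$ are
$$\grS(n)+O\big(Z^{-\sigma/7}+\cE(n)\big).$$
\end{prop}

\begin{proof}
Only the integrals $I_{\bP}=I_{\bP}(n;\grM_P)$ need attention. In estimating one of them we may suppose that $P_1\leq\dots\leq P_s$.

We first discard the unbalanced boxes. If $P_1<P^{1/2}$, the trivial bound gives $I_{\bP}\ll P^{2\theta-k/(2s)}\leq P^{-1/(10s)}$. Otherwise we estimate $g_{P_1}$ trivially and apply H\"older's inequality and \eqref{n1} to the other factors. With $\gamma=k/(s(s-1))\geq\sigma$, this yields
$$I_{\bP}\ll P_1^{k/s}\prod_{i=2}^s\|g_{P_i}\|_{s-1,\grM_P}\ll\prod_{i=2}^s(P_1/P_i)^\gamma .$$
Sum over $P_2,\dots,P_{s-1}\geq P_1$, then over $P_s\asymp P$ and $P_1<P/Z$. The unbalanced boxes contribute $O(Z^{-\gamma}+L^sP^{-1/(10s)})$, which is acceptable.

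Now let $\bP$ be balanced. Put $Q=L^{1/6}$, and let $\grK$ be the union of the disjoint arcs $|\alpha-a/q|\leq QP^{-k}$ modulo one, with $q\leq Q$ and $(a,q)=1$. Then $\grM(Q,P)\subset\grK\subset\grM_P$. H\"older's inequality, with \eqref{n2} for $g_{P_s}$ and \eqref{n1} for the other factors, shows that $\grM_P\setminus\grK$ contributes $O(Q^{-\sigma})$ to $I_{\bP}$. On $\grK$, partial summation and \eqref{in3} give, for $U=P_1,\dots,P_s$,
$$g_U(a/q+\beta)=q^{-1}S(q,a)v_U(\beta)+O(P^{k/s}Q^2/L),$$
where
$$v_U(\beta)=\frac1{\Gamma(1/s)}\int_{(U/2)^k}^{U^k}y^{1/s-1}e(\beta y)\,dy\ll\frac{U^{k/s}}{1+U^k|\beta|}.$$
As $\grK$ has measure $O(Q^3P^{-k})$, these approximations cost $O(Q^5/L)=O(1/Q)$.

We next complete the integral over $\beta$ and the sum over $q$. We have $\int_{\mathbb R}|v_U|^s\ll1$ and $\int_{|\beta|>QP^{-k}}|v_{P_s}|^s\ll Q^{1-s}$, so by H\"older's inequality the first completion costs $O(Q^{-1/2})$. The second costs $O(Q^{-2})$, since $S(q,a)\ll q^{1-1/k}$ by \cite[Theorem 4.2]{Vau}. Thus $I_{\bP}=\grS(n)J_{\bP}+O(Q^{-\sigma})$, where by Fourier inversion
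$$J_{\bP}=\int_{\mathbb R}e(-\beta n)\prod_{i=1}^sv_{P_i}(\beta)\,d\beta=\frac1{\Gamma(1/s)^s}\int(y_1\cdots y_s)^{1/s-1}\,dy_1\cdots dy_{s-1}.$$
The last integral is over the part of the simplex $y_1+\dots+y_s=n$ on which $(P_i/2)^k<y_i\leq P_i^k$ for all $i$.

Over the whole simplex the right side equals $1$, by Dirichlet's integral. The balanced boxes cover all points with $\min y_i>(P/Z)^k$, and the remaining points contribute
$$\ll\int_0^{\min(n,(P/Z)^k)}y^{1/s-1}(n-y)^{-1/s}\,dy\ll Z^{-k/s}.$$
There are $O((\log L)^s)$ balanced boxes. The sum of $I_{\bP}$ over them is therefore $\grS(n)+O(Z^{-k/s}+L^{-\sigma/7})$, and the proposition follows.
\end{proof}

\section{Random sequences and disjoint representations}\label{S4}
Let $\psi$ be regular. Form $A\subset\NN$ by including each $x$ independently with probability
$$p(x)=\min\big(1,w(x)\psi(x^k)^{1/s}\big),$$
and put $\grX=\{x^k:x\in A\}$. For large $x$ the minimum is its second argument. From here on, the meaning of ``large'' may depend on $\psi$ and $\varphi$.

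Let $A_X=\{x\in A:x^k\leq X\}$. Then $\EE|A_X|\asymp(X\psi(X))^{1/s}$. The upper bound is immediate, and the lower bound comes from the last complete dyadic block and \eqref{in3} with $q=1$. The variance of $|A_X|$ is at most its mean. So Chebyshev's inequality and the Borel--Cantelli lemma, applied along $X=2^j$, show that \eqref{size} holds almost surely.

For a finite set $H\subset\NN$ write $p(H)=\prod_{x\in H}p(x)$. Given a finite family $\cH$ of nonempty finite sets, let $T(\cH)$ be the number of its members contained in $A$. Let $D(\cH)$ be the largest number of pairwise disjoint members contained in $A$. Say that two sets \emph{overlap} if they are distinct and intersect, and put
$$\mu(\cH)=\sum_{H\in\cH}p(H),\qquad\Theta(\cH)=\sum_{\substack{(H,H')\in\cH^2\\H,H'\text{ overlap}}}p(H\cup H').$$
The following bounds are standard (see \cite{ET,Jan}).

\begin{lem}\label{tails}
For $j\in\NN$ one has $\PP(D\geq j)\leq\EE\binom Dj\leq\mu^j/j!$. If $\Theta\leq\mu$ and $\lambda>0$, then with probability at least $1-2e^{-\lambda}$ one has
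\begin{equation}\label{window}
T\geq\mu-2\sqrt{\lambda\mu}\qquad\text{and}\qquad D\leq\mu+2\sqrt{\lambda\mu}+\lambda .
\end{equation}
\end{lem}

\begin{proof}
There are at least $\binom Dj$ collections of $j$ pairwise disjoint members contained in $A$. By independence, the expected number of such collections is at most $\mu^j/j!$. This proves the first claim. For the second we may assume that $\mu>0$. When $0<z\leq1$ we have
$$\EE e^{zD}=\sum_{j\geq0}(e^z-1)^j\,\EE\binom Dj\leq e^{(e^z-1)\mu}\leq e^{(z+z^2)\mu},$$
whence $\PP(D\geq\mu+z\mu+\lambda/z)\leq e^{-\lambda}$. Take $z=\min(1,\sqrt{\lambda/\mu})$ to get the bound for $D$. Janson's inequality \cite{Jan}, \cite[Theorem 2.14]{JLR} states that
$$\PP(T\leq\mu-y)\leq\exp\Big(-\frac{y^2}{2(\mu+\Theta)}\Big)\qquad(y\geq0).$$
Take $y=2\sqrt{\lambda\mu}$ to get the bound for $T$.
\end{proof}

Let $\cH_n$ be the family of $s$-element sets of natural numbers whose $k$-th powers sum to $n$, and put $M(n)=s!\,\mu(\cH_n)$. Let $r^=(n)$ be the part of $r_s(n)$ arising from solutions with a repeated variable. Since $w$ is bounded, $r^=(n)\ll r_{(2,1,\dots,1)}(n)$, the latter having $s-1$ variables.

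\begin{lem}\label{mean}
If $n$ is large and
\begin{equation}\label{good}
\cE(n)+r^=(n)\leq1/\log n,
\end{equation}
then $M(n)=\grS(n)\psi(n)+O_{k,s}(\Xi(n)\psi(n))$. When $t=s$, every large $n$ satisfies \eqref{good}.
\end{lem}

\begin{proof}
Take $Z=\min(L,\frac12\varphi(n)^{1/k})$. A variable in a balanced box exceeds $P/(2Z)$, so it is large and its $k$-th power exceeds $n/\varphi(n)$. As $\psi$ increases,
$$\psi(n/\varphi(n))\big(r_s(n;Z)-r^=(n)\big)\leq M(n)\leq\psi(n)r_s(n).$$
The first claim now follows from Proposition \ref{formula}. When $t=s$, Lemma \ref{fewer} gives $r^=(n)\ll n^{-\zeta}$. H\"older's inequality, with \eqref{n2} for the longest sum and \eqref{n3} for the others, gives $\cE(n)\ll L^sP^{-\sigma}$.
\end{proof}

For a set of integers $\cN$, let $\cH_{\cN}$ be the union of the families $\cH_n$ with $n\in\cN$. The proof of Theorems \ref{T1} and \ref{T2} uses only the case $|\cN|=1$.

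\begin{lem}\label{overlap}
Let $t=s$, let $N$ be large, and let $\cN\subset[N,2N]$ have at most $2\log N$ elements. Then $\Theta(\cH_{\cN})\leq N^{-\zeta^2/3}$.
\end{lem}

\begin{proof}
Classify overlapping pairs by the number $s-l$ of common elements and the sum $m$ of their $k$-th powers. This gives
\begin{equation}\label{pairs}
\Theta(\cH_{\cN})\leq\psi(2N)^2\sum_{n,n'\in\cN}\ \sum_{l=1}^{s-1}\ \sum_{m<\min(n,n')}r_{s-l}(m)r_l(n-m)r_l(n'-m).
\end{equation}
By Lemma \ref{fewer}, the terms with $n'-m>N^{\zeta/2}$ contribute $O(N^{-\zeta^2/2}r_s(n))$ to the innermost sum. Here $r_s(n)\ll1$, by Proposition \ref{formula} and \eqref{good}. There are at most $N^{\zeta/2}$ other terms. They have $m\gg N$, so each is $O(N^{-\zeta})$ by Lemma \ref{fewer}. The result follows because $\psi(2N)|\cN|\leq N^{o(1)}$.
\end{proof}

\begin{lem}\label{bounded}
Let $t=s$. Almost surely there is a number $B$ such that, for all $1\leq l\leq s-1$, $\mathbf a\in\{1,\dots,s\}^l$ and $m\in\NN$, the equation $a_1x_1^k+\dots+a_lx_l^k=m$ has at most $B$ solutions in distinct elements of $A$.
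\end{lem}

\begin{proof}
The sets $\{x_1,\dots,x_l\}$ arising from solutions in distinct natural numbers form a family with $\mu\ll m^{-\zeta/2}$, by Lemma \ref{fewer}. Hence $\PP(D\geq\lceil4/\zeta\rceil)\ll m^{-2}$, by Lemma \ref{tails}. So almost surely there is $K\geq1$ such that $D\leq K$ for all these families.

Every solution in $A$ then uses one of the at most $sK$ elements covered by a maximal disjoint collection. Choosing this element and its position, in at most $s^2K$ ways, leaves an equation of the same type in $l-1$ variables. By induction on $l$ we may take $B=(s^2K)^s$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

\begin{prop}\label{conc}
Let $t=s$ and $\kappa\geq1$. For each $N\in\NN$, let at most $N^\kappa$ sets $\cN\subset[N,2N]$ be given, with $1\leq|\cN|\leq2\log N$. Then almost surely, for all large $N$ and all these sets,
$$\Big|\sum_{n\in\cN}\big(R_s(n;\grX)-M(n)\big)\Big|\leq C\big(\sqrt{|\cN|\psi(N)\log N}+\log N\big),$$
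where $C$ depends only on $k$, $s$ and $\kappa$.
\end{prop}

\begin{proof}
Write $\cH=\cH_{\cN}$, and let $\cH^*$ consist of the unions of two overlapping members of $\cH$. For large $N$, Lemmata \ref{mean} and \ref{overlap} give
$$\mu(\cH)\asymp_{k,s}|\cN|\psi(N),\qquad\mu(\cH^*)\leq\Theta(\cH)\leq N^{-\zeta^2/3}.$$
Put $\lambda=(\kappa+2)\log N$ and $j=\lceil3(\kappa+2)/\zeta^2\rceil$. By Lemma \ref{tails}, with probability at least $1-3N^{-\kappa-2}$ the family $\cH$ satisfies \eqref{window} and $D(\cH^*)<j$. By the Borel--Cantelli lemma, almost surely this holds for all large $N$ and all the given sets $\cN$.

Let $W$ be the union of a maximal disjoint collection of members of $\cH^*$ contained in $A$, so that $|W|\leq2sj$. By maximality, the members of $\cH$ contained in $A\setminus W$ are pairwise disjoint. By Lemma \ref{bounded}, each element of $W$ lies in at most $B|\cN|$ members of $\cH$ contained in $A$. Hence
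$$T(\cH)\leq D(\cH)+2sjB|\cN|,$$
and \eqref{window} yields
$$|T(\cH)-\mu(\cH)|\leq2\sqrt{\lambda\mu(\cH)}+\lambda+2sjB|\cN|.$$
On grouping equal variables, Lemma \ref{bounded} also shows that each $n$ has at most $s^sB$ representations with a repeated variable. So $\sum_{n\in\cN}R_s(n;\grX)$ differs from $s!\,T(\cH)$ by at most $s^sB|\cN|$. Finally, $B|\cN|\leq\sqrt{|\cN|\psi(N)\log N}$ as soon as $\psi(N)\geq2B^2$.
\end{proof}

To prove Theorem \ref{T2}, take $t=s$ and apply Proposition \ref{conc} to the sets $\cN=\{N\}$. Together with Lemma \ref{mean} and the almost sure validity of \eqref{size}, this shows that $\grX$ almost surely has the required properties.

For Theorem \ref{T1}, apply Theorem \ref{T2} with $\psi(x)=K\log(1+x)$ and $\varphi(x)=\log(1+x)$. We obtain
$$|R_s(n;\grX)-K\grS(n)\log n|\leq\big(C\sqrt K+C+o(1)\big)\log n .$$
Since $\grS(n)\asymp1$ and $C$ does not depend on $K$, a sufficiently large constant $K$ gives $R_s(n;\grX)\asymp\log n$. The size of $\grX$ is given by \eqref{size}. \qed

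\section{Thinner sequences: proofs of Theorems \ref{T3} and \ref{T4}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $t=2s$. We first show that
\begin{equation}\label{average}
\sum_{n\leq N}\big(\cE(n)^2+r^=(n)+\Theta(\cH_n)\big)\ll N^{1-2\zeta+\varepsilon}.
\end{equation}
For fixed $P$ and $\bP$, the inequalities of Bessel and H\"older, with \eqref{n2} and \eqref{n3}, give
$$\sum_n|I_{\bP}(n;\grm_P)|^2\leq\prod_{i=1}^s\|g_{P_i}\|_{2s,\grm_P}^2\ll P^{k-2\sigma}.$$
Cauchy's inequality over the boxes and summation over $P\leq2N^{1/k}$ deal with $\cE(n)$. Since $\sum_{x^k\leq N}w(x)\ll N^{1/s}$, the sum of $r^=(n)$ is $O(N^{1-1/s})$. The classification that gave \eqref{pairs} shows that
$$\sum_{n\leq N}\Theta(\cH_n)\ll\psi(N)^2\sum_{l=1}^{s-1}N^{1-l/s}\sum_{m\leq N}r_l(m)^2 .$$
By Parseval's identity and \eqref{n3}, for $1\leq l\leq s-1$ we have
$$\sum_{m\leq N}r_l(m)^2\leq\Big\|\sum_{U\leq2N^{1/k}}g_U\Big\|_{2l}^{2l}\leq\Big(\sum_{U\leq2N^{1/k}}\|g_U\|_{2s-1}\Big)^{2l}\ll N^{l/s-2l\zeta}.$$
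This proves \eqref{average}.

Call $n$ \emph{typical} if it is large, satisfies \eqref{good}, and has $\Theta(\cH_n)\leq1$. By \eqref{average}, all but $O(N^{1-\zeta})$ integers $n\leq N$ are typical. For these Lemma \ref{mean} applies, and in particular $\Theta(\cH_n)\leq\mu(\cH_n)\asymp\psi(n)$.

Almost surely, all but $O(N^{1-\zeta})$ integers $n\leq N$ also satisfy
\begin{equation}\label{clean}
R_s(n;\grX)=s!\,T(\cH_n)=s!\,D(\cH_n).
\end{equation}
Indeed, the first equality fails only if a representation has a repeated variable, and this happens for $O(|A_N|^{s-1})=O(N^{1-1/s+\varepsilon})$ integers $n\leq N$. The second fails with probability at most $\Theta(\cH_n)$. The claim then follows from \eqref{average}, Markov's inequality and the Borel--Cantelli lemma along $N=2^j$.

Now let $N$ be a power of two and $\lambda\leq\log N$ a natural number. Let $V=V(A)$ count the typical $n\leq N$ for which $\cH_n$ fails \eqref{window}. Then $\EE V\leq2Ne^{-\lambda}$, by Lemma \ref{tails}. The presence of $x$ in $A$ affects $n$ only if $n-x^k$ is a sum of $s-1$ $k$-th powers of other elements of $A_N$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
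$$\operatorname{Var}V\leq\sum_{x^k\leq N}p(x)\,\EE\Big[\big(V(A\cup\{x\})-V(A\setminus\{x\})\big)^2\Big]\leq\EE|A_N|\cdot\EE\big[|A_N|^{2s-2}\big].$$
The first part of Lemma \ref{tails}, applied to singletons, bounds the last moment by $O((\EE|A_N|)^{2s-2})$. Hence $\operatorname{Var}V\ll N^{2-1/s+\varepsilon}$, and
$$\PP\big(V>2Ne^{-\lambda}+N^{1-\zeta}\big)\ll N^{2\zeta-1/s+\varepsilon}.$$
As $2\zeta<1/s$, this is summable over our pairs $(N,\lambda)$. So almost surely $V\ll Ne^{-\lambda}+N^{1-\zeta}$ for all of them.

For a typical $n$ satisfying \eqref{window} and \eqref{clean} we have $R_s(n;\grX)-M(n)\ll\sqrt{\lambda\psi(n)}+\lambda$. With Lemma \ref{mean}, this proves the first assertion for these $N$ and $\lambda$. In general, round $N$ up to a power of two and replace $\lambda$ by $\lfloor\min(\lambda,\log N)\rfloor$.

Finally, suppose that $y=\log n/\psi(n)\to\infty$, and put $j=\lceil4\log n/\log y\rceil$. For large typical $n$ we have $e\mu(\cH_n)/j\leq y^{-1/2}$, so Lemma \ref{tails} gives
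$$\PP(D(\cH_n)\geq j)\leq(e\mu(\cH_n)/j)^j\leq n^{-2}.$$
The Borel--Cantelli lemma and \eqref{clean} now give \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $t=s$, and put $\lambda=\delta(N)^2\psi(N)$ and $h=\lceil(\log N)/\lambda\rceil$. By \eqref{delta} we have $1\leq\lambda\ll\log N$, so that $h\leq2\log N$ and $\log N\leq\lambda h\ll\log N$. The number of $h$-element subsets of one set $\cM$ is at most
$$(e|\cM|/h)^h\leq e^{O(\lambda h)}\leq N^{O(1)}.$$
We may therefore apply Proposition \ref{conc}, with a larger $\kappa$, to all $h$-element subsets $\cN$ of all the sets $\cM$. Almost surely, for large $N$, each of them satisfies
$$\Big|\sum_{n\in\cN}\big(R_s(n;\grX)-M(n)\big)\Big|\leq Ch\big(\sqrt{\lambda\psi(N)}+\lambda\big)\leq2Ch\,\delta(N)\psi(N).$$
Thus $R_s(n;\grX)-M(n)$ exceeds $2C\delta(N)\psi(N)$ for at most $h-1$ elements of $\cM$, and the same holds for its negative. Since $h-1<(\log N)/\lambda$, the theorem follows from Lemma \ref{mean} and \eqref{delta}.
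\end{proof}

\end{document}
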